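\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathrm N}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\hG}{\widehat G}

\title{Division algebras from skew polynomials of small degree:\\ a classification in prime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
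Menichetti asserted in 1996 that a division algebra of prime dimension $n$ over a large finite field is isotopic to a field or a generalised twisted field. Nagy and Zhou recently disproved this. We prove a corrected statement for all multiplications $\sum_{i,j\le r}c_{ij}x^{\sigma^i}y^{\sigma^j}$ on $\F_{q^n}$ with arbitrary coefficients, where $(2r+3)^3\le n$ and $q>2n^4$. Exactly one further family occurs. It is given by a $3\times3$ determinant and contains the examples of Nagy and Zhou. The proof attaches an algebraic group to the space of skew polynomials defining the algebra, shows that this group is solvable, and recovers the multiplication from its weights.
\end{abstract}

\section{Introduction}

A finite, not necessarily associative, algebra without zero divisors is called a {\it presemifield}. Up to isotopy, one of dimension $n$ over $\F_q$ is the same thing as an $\F_q$-linear {\it maximum rank distance (MRD) code} in $M_n(\F_q)$ with minimum distance $n$. This paper asks how far the known constructions are from being complete.

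Many families come from skew polynomial rings. They include those of Petit \cite{petit}, of Sheekey \cite{sheekey}, and of Lobillo, Santonastaso and Sheekey \cite{LSS}, as well as the recent ones in \cite{KSZ,MP}. In prime dimension these constructions give nothing beyond Albert's generalised twisted fields \cite{albert}, and for a long time this was believed to be the whole truth over large fields. Menichetti proved it in dimension three \cite{men77}. Kaplansky conjectured it in dimension five \cite{kap}, and Menichetti asserted it for every prime dimension \cite{men96}. In 2026 Nagy and Zhou \cite{NZ} found counterexamples in every prime dimension $n\ge5$, together with gaps in the argument of \cite{men96}. This leaves the question of what the correct statement is. Their multiplication has six terms and small degree, so one might expect many more families as the degree grows. We show that there are none.

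Let $\K=\F_q$ and $\LL=\F_{q^n}$, let $\sigma$ generate $\mathrm{Gal}(\LL/\K)$, and write $\Tr$ and $\N$ for the trace and norm of $\LL/\K$. Every $\K$-bilinear multiplication on $\LL$ has the form
\begin{equation}\label{eq:mult}
x\star y=\sum_{i,j=0}^{r}c_{ij}\,x^{\sigma^i}y^{\sigma^j},\qquad c_{ij}\in\LL,
\end{equation}
for some $r<n$. We then say that it has {\it degree at most $r$}. For an automorphism $\theta$ of $\LL/\K$ and $\rho,\lambda,\mu,\nu\in\LL^*$, define the {\it determinant algebra} $\mathcal D_\theta(\rho;\lambda,\mu,\nu)$ by
\begin{equation}\label{eq:det}
\Tr\bigl(z(x\star y)\bigr)=\Tr\left(\rho\det\begin{pmatrix}
x&y&z\\ \lambda x^\theta&\mu y^\theta&\nu z^\theta\\
\lambda\lambda^\theta x^{\theta^2}&\mu\mu^\theta y^{\theta^2}&\nu\nu^\theta z^{\theta^2}
\end{pmatrix}\right).
\end{equation}

\begin{theorem}\label{th:main}
Let $r\ge1$ and $n>1$. Suppose that every prime divisor of $n$ is at least $(2r+3)^3$, and that $q>2n^4$. A multiplication of degree at most $r$ defines a presemifield if and only if it is $\K$-isotopic to one of the following:
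\begin{enumerate}[(i)]
\item the field $\LL$;
\item a generalised twisted field $xy-c\,x^{\sigma^i}y^{\sigma^j}$, where $\sigma^i,\sigma^j,\sigma^{i-j}$ generate $\mathrm{Gal}(\LL/\K)$ and $\N(c)\neq0,1$;
\item a determinant algebra $\mathcal D_\theta(\rho;\lambda,\mu,\nu)$, where $\theta$ generates $\mathrm{Gal}(\LL/\K)$ and $\N(\lambda),\N(\mu),\N(\nu)$ are pairwise distinct.
\end{enumerate}
\end{theorem}

No assumption is made on the coefficients, the nuclei, the autotopisms or the characteristic, and $r$ may grow like $n^{1/3}$. The degree restriction is a real one: we do not classify all presemifields of prime dimension. Our contributions are the following.
\begin{itemize}
\item We attach a connected algebraic group to a multiplication of small degree, and prove that it is solvable if the multiplication has no zero divisors (Section \ref{sec:group}).
\item We determine the weights of this group and identify them with the slopes of the Newton polygon of the multiplication (Section \ref{sec:weights}).
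\item We deduce that the polygon is a point, a segment or one particular hexagon, and that these correspond to the three families above (Section \ref{sec:class}). This part holds for all $q$ and $n$, provided that the determinant forms have sufficiently many absolutely irreducible factors (Theorem \ref{th:geom}).
\end{itemize}

Our starting point is the matrix $A_f=C_fC_f^\sigma\cdots C_f^{\sigma^{n-1}}$, where $C_f$ is the companion matrix of a skew polynomial $f$. Its eigenvalues control the rank of $f$ in \cite{McS,sheekey,LSS}, where they are used to construct division algebras. We let $f$ run through a spread set and study the group swept out by these matrices. This group is modelled on the Galois group of a linear difference equation \cite{vdPS}, although we use no results from that theory. The reduction to reducible determinant forms goes back to Menichetti \cite{men96}. Classification under a degree bound is familiar from the study of exceptional scattered polynomials \cite{BZ}. The answer resembles Grozman's list of invariant bilinear differential operators on the line \cite{grozman}, whose single exceptional member corresponds to the Wronskian of three functions.

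\section{Division algebras and skew polynomials}

Let $\Omega$ be an algebraic closure of $\K$. Write $a^\sigma=a^{q^e}$ with $e\geq1$, and extend $\sigma$ to $\Omega$ by this formula. A {\it $\sigma$-polynomial} is a finite sum $\sum_{j\in\Z}a_j\eta^{\sigma^j}$. If it has at least two nonzero terms, then it has a nonzero root in $\Omega$. Varieties and algebraic groups are taken over $\Omega$; for standard facts about the latter see \cite{borel}.

\subsection{Trilinear forms}

We identify a multiplication with the trilinear form $T(x,y,z)=\Tr(z(x\star y))$. It has no zero divisors if and only if $T$ is {\it nonsingular}, meaning that any two nonzero arguments leave a nonzero linear form in the third. This condition is symmetric in $x,y,z$ \cite{knuth}. A $\K$-isotopy is a change of the three variables by invertible $\K$-linear maps. Fixing one variable gives a bilinear form in the other two, whose determinant is a form of degree $n$ in $n$ variables over $\K$. These are the three {\it determinant forms} of $T$.

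\begin{lemma}\label{lem:factors}
Let $D$ be a determinant form of a nonsingular $T$, with $n>1$. Then $D$ is a product of $a$ distinct, Galois conjugate, absolutely irreducible forms, and $a$ divides $n$. If $q>2n^4$, then $a>1$.
\end{lemma}

\begin{proof}
The form $D$ has no nontrivial zero over $\K$. By Chevalley's theorem each of its nonconstant factors over $\K$ has degree at least $n$, so $D$ is irreducible over $\K$. This gives the first statement. By \cite[Section 5]{CM}, an absolutely irreducible affine hypersurface of degree $n$ over $\F_q$ has a rational point when $q>2n^4$. Apply this to $D$ with one coordinate set equal to $1$.
\end{proof}

\subsection{Determinant algebras}

\begin{proposition}\label{prop:det}
Let $n$ be odd and let $\theta$ generate $\mathrm{Gal}(\LL/\K)$. Then $\mathcal D_\theta(\rho;\lambda,\mu,\nu)$ is a presemifield if and only if $\N(\lambda),\N(\mu),\N(\nu)$ are pairwise distinct.
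\end{proposition}

\begin{proof}
Rescaling the rows in \eqref{eq:det} divides $\lambda,\mu,\nu$ by $\mu$ and changes $\rho$, so we may take $\mu=1$. Fix $y\neq0$, and put $P=\lambda yx^\theta-y^\theta x$ and $Q=\nu yz^\theta-y^\theta z$. The determinant in \eqref{eq:det} equals $(\lambda P^\theta Q-\nu PQ^\theta)/y^\theta$. By Hilbert's Theorem 90, the map $x\mapsto P$ is bijective exactly when $\N(\lambda)\ne1$, and $z\mapsto Q$ is bijective exactly when $\N(\nu)\neq1$. With $u=\rho/y^\theta$, the form $\Tr(u\lambda P^\theta Q-u\nu PQ^\theta)$ is degenerate exactly when $(u\lambda)^\theta P^{\theta^2}=u\nu P$ has a solution $P\ne0$. As $\theta^2$ is a generator, this means $\N(\lambda)=\N(\nu)$.
\end{proof}

The presemifields of Nagy and Zhou are the case $(\lambda,\mu,\nu)=(1,\omega,\omega^2)$, with $\omega\in\K$ of order three. The proof above is a variant of their factorisation into three binomials \cite[Section 3]{NZ}.

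\subsection{Kernels and their polygons}

\begin{definition}
A \textbf{kernel} is a map $c:\Z^3\to\LL$ such that $c(i+1,j+1,k+1)=c(i,j,k)^\sigma$ and whose support is finite modulo $\Z(1,1,1)$. It defines the form
\[
T_c(x,y,z)=\Tr\sum_{(i,j,k)\in\Z^3/\Z(1,1,1)}c(i,j,k)\,x^{\sigma^i}y^{\sigma^j}z^{\sigma^k}.
\]
Its \textbf{polygon} $\Pi$ is the convex hull of the support, drawn in the coordinates $(i-k,j-k)$. Its three \textbf{spans} are the differences between the largest and smallest values of $i-k$, of $j-k$ and of $i-j$ on the support.
\end{definition}

The multiplication \eqref{eq:mult} has a kernel with spans at most $r$, $r$ and $2r$. Translating one of the three indices, or multiplying one variable by an element of $\LL^*$, is an isotopy and preserves the spans. We will prove the following result, which has no hypothesis on $q$.

\begin{theorem}\label{th:geom}
Let $c$ be a kernel with all spans at most $w$. Suppose that $T_c$ is nonsingular and that each of its determinant forms has at least $(w+3)^3$ absolutely irreducible factors. Then $T_c$ is $\K$-isotopic to the form of the field $\LL$, of a multiplication $xy-c_0x^{\sigma^i}y^{\sigma^j}$ with $i$, $j$, $i-j$ nonzero and of absolute value at most $w$, or of a determinant algebra with $\theta=\sigma^d$ and $1\le d\le w/4$.
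\end{theorem}

The hypotheses and the conclusion are symmetric in the three variables. Write
\[
T_c=\Tr\Bigl(z\sum_d a_d(y)x^{\sigma^d}\Bigr),
\]
where the $a_d$ are $\sigma$-polynomials over $\LL$. Suppose that they have a common nonzero root in $\Omega$. Then their greatest common right divisor $Q$ is not a monomial. Since $T_c$ is nonsingular, $Q$ is bijective on $\LL$. Taking $Q(y)$ as a new variable is an isotopy which lowers two spans and preserves the third.

We may therefore assume that $c$ is {\it reduced}: the $a_d$ have no common nonzero root, and the same holds after any permutation of the variables. If some span is zero, then after a permutation and a translation $T_c=\Tr(zx\,a_0(y))$, which is isotopic to the field. {\it Until the end of the proof of Theorem \ref{th:geom}, $c$ is a reduced kernel with positive spans which satisfies its hypotheses.} Everything we prove about $c$ also applies after permuting the variables.

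\section{The group of a multiplication}\label{sec:group}

\subsection{Companion matrices}

Translate the indices so that on the support $0\le j-k\le w$, and $i-k$ has minimum $0$ and maximum $m$. Thus $1\le m\le w$. For $y\in\Omega^\Z$ consider the linear recurrence $A(y)x=0$ in $x\in\Omega^\Z$, where
\[
(A(y)x)_k=\sum_{i,j}c(i,j,k)x_iy_j=\sum_{d=0}^m a_{d,k}(y)\,x_{k+d}.
\]
Each $a_{d,k}$ is a linear form in $y_k,\dots,y_{k+w}$. The forms $\ell_k^-=a_{0,k}$ and $\ell_k^+=a_{m,k}$ are nonzero. We call $y$ \textbf{regular} if $\ell^\pm_k(y)\neq0$ for all $k$. In that case the $k$-th equation can be written as
\[
(x_{k+1},\dots,x_{k+m})^\top=C_k(y)\,(x_k,\dots,x_{k+m-1})^\top
\]
with an invertible companion matrix $C_k(y)$, which is unchanged if $y$ is multiplied by a scalar. Put $C_{[a,b)}=C_{b-1}\cdots C_a$. If $y_j=\eta^{\sigma^j}$ with $\eta\in\LL$, then $C_{[0,n)}(y)$ is the transpose of the matrix $A_f$ of $f=\sum_d a_d(\eta)X^d\in\LL[X;\sigma]$.

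No equation involves two variables $y_j$ at distance greater than $w$. Hence regular sequences can be {\it glued}: given two of them and an index $a$, there is a regular sequence which agrees with the first for $j\le a$ and with the second for $j>a+w$.

Let $n\mid N$, and let $y_{j+N}=\mu y_j$ for all $j$, with $\mu\ne0$. Let $\Delta_N(y,\lambda)$ be the determinant of the equations $0\le k<N$ in the unknowns $x_0,\dots,x_{N-1}$, where we set $x_{i+N}=\lambda x_i$. For regular $y$,
\begin{equation}\label{eq:Delta}
\Delta_N(y,\lambda)=\pm\prod_{k=0}^{N-1}\ell_k^+(y)\cdot\det\bigl(\lambda-C_{[0,N)}(y)\bigr).
\end{equation}
Indeed, both sides have degree $m$ in $\lambda$, the same leading coefficient and the same roots, and for a recurrence with generic coefficients these roots are distinct. The polynomial $D(y)=\Delta_n(y,1)$ in $n$-periodic $y$ is the determinant of the Dickson matrix of right multiplication. So it is a determinant form of $T_c$, written in coordinates $y_0,\dots,y_{n-1}$ that are permuted by the Galois group.

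The maps $a_0$ and $a_m$ are nonzero on $\LL$, so some $\eta\in\LL$ is a root of neither. After multiplying the variable $y$ by $\eta$, we may assume that the constant sequence $\one$ is regular. Let $V$ be the $m$-dimensional space of solutions of $A(\one)x=0$, and let $\Phi_k:V\to\Omega^m$ be the isomorphism $v\mapsto(v_k,\dots,v_{k+m-1})^\top$. The space $V$ is preserved by
\[
(\gamma v)_i=v_{i+n}\qquad\mbox{and}\qquad(\Sigma v)_i=v_{i-1}^\sigma .
\]
The first map is linear and the second is $\sigma$-semilinear.

For $\tau\in\Omega^*$, let $\cY_\tau$ be the set of regular sequences equal to $1$ for $j\ll0$ and to $\tau$ for $j\gg0$. For $y\in\cY_\tau$ put
\[
S(y)=\Phi_b^{-1}C_{[a,b)}(y)\,\Phi_a\in\GL(V),\qquad a\ll0\ll b.
\]
Thus the solution $x(y,v)$ of $A(y)x=0$ which agrees with $v\in V$ on the far left agrees with $S(y)v$ on the far right. We have $S(\Sigma y)=\Sigma S(y)\Sigma^{-1}$ and $S(\gamma y)=\gamma S(y)\gamma^{-1}$. Suppose that $y\in\cY_\tau$ and $y'\in\cY_{\tau'}$, and that for some $a$ we have $y_j=\tau$ for $j\ge a$ and $y'_j=1$ for $j<a+w$. Then the termwise product satisfies
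\begin{equation}\label{eq:prod}
S(yy')=S(y')S(y).
\end{equation}

\subsection{Construction of the group}

For a finite interval $J\subset\Z$, let $\cS_J$ be the Zariski closure in $\GL(V)$ of the set of all $S(y)$ with $y$ regular and equal to $1$ outside $J$. It is irreducible and contains $1$.

\begin{lemma}\label{lem:G}
There is a connected closed subgroup $G\le\GL(V)$ such that $\cS_J=G$ whenever $|J|\ge m^2+2w$. It is normalised by $\gamma$ and $\Sigma$.
\end{lemma}

\begin{proof}
Regard the $y_j$ as indeterminates, and let $C=C_{[a,b)}(y)$ for a very long interval $[a,b)$. For a set $J$ of indices, let $\delta(J)$ be the transcendence degree of the entries of $C$ over the field $\Omega(y_j:j\notin J)$. This is the dimension of the image of $(y_j)_{j\in J}\mapsto C$ when the other variables take general values. Transcendence degree is submodular, so $\delta$ is submodular. It is also increasing and bounded by $m^2$.

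If $J$ is an interval, then $\delta(J)$ does not depend on $a\ll0\ll b$. Applying $\Sigma$ shows that it depends only on $l=|J|$. Submodularity gives $\delta(l+2)+\delta(l)\le2\delta(l+1)$. Hence $\delta(l)$ takes a constant value $\delta$ for $l\ge m^2$.

Specialising the variables outside $J$ cannot increase the dimension of the image, so $\dim\cS_J\le\delta$. If $|J|\ge m^2+2w$, choose general values for the first $w$ and the last $w$ variables of $J$. The factors $C_k$ which involve the remaining variables of $J$ involve no variable outside $J$, so $\dim\cS_J\ge\delta$. Any two of these irreducible varieties lie in a third, so they are all equal to one variety $G$. By \eqref{eq:prod}, $G$ is closed under multiplication, and so it is a group. The last statement is clear.
\end{proof}

Let $\hG$ be the closed subgroup generated by all $S(y)$ with $y\in\cY_\tau$ and $\tau\in\Omega^*$. It is generated by irreducible sets containing $1$, so it is connected. It too is normalised by $\gamma$ and $\Sigma$.

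Let $y,y'\in\cY_\tau$. Multiply both by one element of $\cY_{1/\tau}$ placed far to the right, or far to the left. By \eqref{eq:prod} we obtain $S(y')\in S(y)G$ and $S(y')\in GS(y)$. Multiplying $y$ by elements of $\cY_1$ in the same way then gives $S(y)G=GS(y)$. Therefore $\tau\mapsto S(y)G$ is a homomorphism, and
\begin{equation}\label{eq:abelian}
G\mbox{ is normal in }\hG,\mbox{ with abelian quotient.}
\end{equation}

\begin{lemma}\label{lem:periodic}
Let $n\mid N$, and let $y$ be regular with $y_{j+N}=\mu y_j$. Choose $\tilde y\in\cY_1$ which agrees with $y$ on $[0,w]$. Let $\hat y\in\cY_\mu$ be equal to $\tilde y_j$ for $j\le0$, to $y_j$ for $0\le j\le N$, and to $\mu\tilde y_{j-N}$ for $j\ge N$. Then $C_{[0,N)}(y)$ is conjugate to $S(\tilde y)^{-1}\gamma^{N/n}S(\hat y)$.
\end{lemma}

\begin{proof}
The sequence $\tilde y$ exists by gluing. Put $B_1=C_{[a,0)}(\tilde y)\Phi_a$ and $B_2=\Phi_b^{-1}C_{[0,b)}(\tilde y)$. Then $S(\tilde y)=B_2B_1$. Since $\Phi_{b+N}=\Phi_b\gamma^{N/n}$, we also have $\gamma^{N/n}S(\hat y)=B_2C_{[0,N)}(y)B_1$.
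\end{proof}

\subsection{Solvability}

The next proposition is the only place where the factorisation of the determinant is used.

\begin{proposition}\label{prop:noeig}
No element of the coset $\gamma G$ has the eigenvalue $1$.
\end{proposition}

\begin{proof}
Throughout the proof, $y$ is $n$-periodic. Let $D$ have $a\ge(w+3)^3$ absolutely irreducible factors. Each variable $y_j$ occurs in at most $w+1$ rows of the matrix defining $D$, so it occurs in at most $w+1$ factors. The factors are conjugate, so each involves at most $(w+1)n/a$ variables. Hence each factor misses a run of at least $a/(w+1)-1\ge w^2+6w$ cyclically consecutive variables.

Suppose that a factor $D_1$ is not proportional to any $\ell_k^\pm$. Then $D_1(y)=0$ for some regular $y$, and this persists however we alter $y$ on the run missed by $D_1$. By gluing, using $w$ places at each end of the run, we may assume that $y=1$ on $m^2+4w$ consecutive places inside it. Now let the middle $m^2+2w$ of these entries vary. By \eqref{eq:prod}, the matrix $C_{[0,n)}(y)$ is conjugate to $\gamma h S(y')$. Here $h\in G$ is fixed, and $S(y')$ runs through a dense subset of $G$ by Lemma \ref{lem:G}. By \eqref{eq:Delta} all these matrices have the eigenvalue $1$, and hence so does every element of $\gamma G$. Lemma \ref{lem:periodic} and \eqref{eq:Delta} then give $D(y)=0$ for all regular $y$, which is absurd.

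So $D$ is a product of some of the forms $\ell_k^\pm$, and $C_{[0,n)}(y)$ does not have the eigenvalue $1$ for any regular $y$. Take $y=1$ outside two intervals of length $m^2+2w$, separated on both sides by at least $w$ places. Each interval contributes a dense constructible subset of $G$, and the product of two such subsets is all of $G$. Thus every element of $\gamma G$ is conjugate to some $C_{[0,n)}(y)$.
\end{proof}

\begin{proposition}\label{prop:solv}
The group $\hG$ is solvable, and $\det g=1$ for all $g\in G$.
\end{proposition}

\begin{proof}
Let $V'$ be the direct sum of the composition factors of $V$ under $\langle\gamma,G\rangle$. The image $H$ of $G$ in $\GL(V')$ is reductive, and the kernel is unipotent. Some element $g\in\gamma H$ normalises a Borel subgroup of $H$ and a maximal torus in it. Let $\phi$ be a cocharacter of this torus fixed by $g$. Then $g$ commutes with every $\phi(t)$, so
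\[
\det(1-g\phi(t))=\prod_i(1-c_it^{e_i}),
\]
where $c_i\ne0$ and the $e_i$ are the weights of $\phi$ on $V'$. By Proposition \ref{prop:noeig} this has no zero in $\Omega^*$. Hence all $e_i$ vanish and $\phi$ is trivial.

The sum of the positive coroots is fixed by $g$. So $H$ has no roots, and it is a torus. As $g$ fixes no nontrivial cocharacter, it fixes no nontrivial character. Since $\det$ is a character fixed by $g$, it is trivial. Finally, $G$ is solvable, and so $\hG$ is solvable by \eqref{eq:abelian}.
\end{proof}

By the Lie--Kolchin theorem, $\hG$ is triangular in a suitable basis. Its diagonal characters $\omega_1,\dots,\omega_m$ are the \textbf{weights} of $V$. Since $\Omega$ is algebraic over a finite field, $\gamma$ has finite order. From now on $N$ denotes a multiple of $n$ with $\gamma^{N/n}=1$. In the situation of Lemma \ref{lem:periodic},
\begin{equation}\label{eq:eig}
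\mbox{the eigenvalues of }C_{[0,N)}(y)\mbox{ are }\ \omega_i(S(\hat y))/\omega_i(S(\tilde y)),\quad 1\le i\le m.
\end{equation}

\section{Weights and the Newton polygon}\label{sec:weights}

\subsection{The extreme coefficients}

\begin{proposition}\label{prop:mono}
The $\sigma$-polynomials $a_0$ and $a_m$ are monomials. In particular, $y$ is regular if and only if all its entries are nonzero.
\end{proposition}

\begin{proof}
Suppose that $a_m$ is not a monomial, and let $\eta\ne0$ be one of its roots. The sequence $y^*=(\eta^{\sigma^j})_j$ is periodic, and we take $N$ to be a multiple of its period. All the $\ell_k^+$ vanish at $y^*$.

For general $N$-periodic $y$, the eigenvalues \eqref{eq:eig} are rational functions of $y$, homogeneous of degree zero. By \eqref{eq:Delta} and Gauss's lemma,
\[
\Delta_N(y,\lambda)=h(y)\prod_{i=1}^m\bigl(v_i(y)\lambda-u_i(y)\bigr),
\]
with homogeneous polynomials $h,u_i,v_i$ such that $\deg u_i=\deg v_i$. By Proposition \ref{prop:solv} and Lemma \ref{lem:periodic}, $\det C_{[0,N)}(y)$ is constant. So $h\prod v_i$ and $h\prod u_i$ are both nonzero scalar multiples of $\prod_k\ell_k^+$. Hence each of $h,u_i,v_i$ is either constant or vanishes at $y^*$, and they are not all constant. It follows that $\Delta_N(y^*,\lambda)=0$ for all $\lambda$. Thus $A(y^*)x=0$ has a nonzero solution with $x_{i+N}=\lambda x_i$ for every $\lambda\in\Omega^*$, and its solution space is infinite-dimensional.

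On the other hand, $a_{d,k}(y^*)=a_d(\eta)^{\sigma^k}$, and not all $a_d(\eta)$ vanish because $c$ is reduced. So $A(y^*)x=0$ is a recurrence whose extreme coefficients are nowhere zero. Its solution space is finite-dimensional, a contradiction.

Thus $a_m$ is a monomial. Since $\det C_k=\pm\ell_k^-/\ell_k^+$, the product $\prod_k\ell_k^-$ is proportional to $\prod_k\ell_k^+$, so $a_0$ is a monomial as well.
\end{proof}

\subsection{The weights}

The sequences in $\bigcup_\tau\cY_\tau$ which are constant on either side of a given interval now form a torus, with coordinates $y_j/y_{j-1}$. A nowhere vanishing regular function on a torus is a monomial. Hence there are functions $f_1,\dots,f_m:\Z\to\Z$ with
\[
\omega_i(S(y))=\prod_j(y_j/y_{j-1})^{f_i(j)}.
\]
We identify $\omega_i$ with $f_i$. A {\it constant} weight $f$ takes the value $\tau^f$ on $S(y)$ for all $y\in\cY_\tau$. Conjugation by $\Sigma$ permutes the weights, preserving multiplicities, and it acts on them by translating $j$. Conjugation by $\gamma$ translates $j$ by $n$. So each $f_i$ is $N$-periodic, and we write $\kappa_i$ for its mean value. We say that $A$ is \textbf{active} if some weight is nonconstant.

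\begin{lemma}\label{lem:active}
If $A$ is active, then the nonconstant weights form a single orbit under translation, and each has multiplicity one. Their common mean value is not an integer. Moreover, for every $j$, one of them has a pole along $y_j=0$.
\end{lemma}

\begin{proof}
Let $y$ be a general element of $\cY_1$, variable on an interval around $j$. By Proposition \ref{prop:mono}, exactly one matrix $C_k$ has a pole along $y_j=0$. This pole is simple and confined to the last row. So every minor of $S(y)$, and hence every coefficient of its characteristic polynomial, has at most a simple pole there. The eigenvalue $\omega_i(S(y))$ has order $f_i(j)-f_i(j+1)$ along $y_j=0$. Therefore the negative numbers among these $m$ orders add up to at least $-1$.

A nonconstant periodic function $f$ has $f(j)<f(j+1)$ for some $j$. Each such $j$ in a minimal period gives a different translate of $f$ with negative order along $y_0=0$. Hence there is only one orbit of nonconstant weights, its members have multiplicity one, and such an $f$ rises exactly once in each minimal period, by $1$. It then takes exactly two values, which are consecutive integers. All the assertions follow.
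\end{proof}

\subsection{The polygon}

\begin{proposition}\label{prop:polygon}
The polygon $\Pi$ is a translate of the Minkowski sum of the $m$ segments joining $(0,0)$ to $(1,-\kappa_i)$.
\end{proposition}

\begin{proof}
Take $y_j=t^j$, so that $\mu=t^N$. The ratios $\hat y_j/\hat y_{j-1}$ are obtained from those of $\tilde y$ by inserting $N$ consecutive entries equal to $t$. By \eqref{eq:eig} the eigenvalues of $C_{[0,N)}(y)$ are $t^{N\kappa_i}$. Thus $\Delta_N(y,s^N)$ is a monomial times $\prod_i(s^N-t^{N\kappa_i})$.

Now substitute $x_i=s^i\xi_i$ with $\xi$ periodic. Up to a monomial, $\Delta_N(y,s^N)$ is the determinant of the matrix in which each term $c(i,j,k)s^{i-k}t^{j-k}$ is added to the entry in row $k$ and column $i$ modulo $N$. The Newton polygon of this determinant lies in $N\Pi$. If $p$ is a vertex of $\Pi$, the coefficient at $Np$ is, up to sign, a product of $N$ nonzero values of $c$. So the Newton polygon equals $N\Pi$. Comparing the two descriptions gives the result.
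\end{proof}

Consider a direction of an edge of $\Pi$; if $\Pi$ is a segment, we count it as an edge. Let $(i,j,k)$ represent a primitive vector of $\Z^3/\Z(1,1,1)$ in this direction. The \textbf{type} of the direction is
\[
(b_x,b_y,b_z)=(|j-k|,\ |k-i|,\ |i-j|).
\]
These three numbers are pairwise coprime, and one is the sum of the other two. They are positive, because $\Pi$ has no edge on which $i-k$ is constant, and likewise after permuting the variables. The type determines the direction. The direction $(1,-\kappa)$ has $b_y=1$ exactly when $\kappa$ is an integer. Lemma \ref{lem:active} and Proposition \ref{prop:polygon} therefore give the following.

\begin{corollary}\label{cor:types}
At most one edge direction has $b_y>1$, and if there is one then $A$ is active. Likewise, at most one has $b_x>1$ and at most one has $b_z>1$. The multiplicity of a constant weight $f$ is the lattice length of the edge with direction $(1,-f)$. The types $(1,1,2)$ and $(2,1,1)$ correspond to $f=1$ and $f=-2$, respectively.
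\end{corollary}

\section{The classification}\label{sec:class}

\subsection{Segments and twisted fields}

\begin{proposition}\label{prop:segment}
If $\Pi$ is a segment, then the support of $c$ consists of its two endpoints.
\end{proposition}

\begin{proof}
After permuting the variables we may assume $b_y>1$. Then all weights are nonconstant, and they form one orbit with multiplicity one. The sum of the weight spaces of $\hG$ in $V$ is nonzero and stable under $\Sigma$, so it is all of $V$. Thus $\hG$ is diagonal in a suitable basis, and each entry of $S(y)$ is a combination of at most $m$ monomials.

Let $y$ be variable on $[k_0,k_1+w)$ and equal to $1$ elsewhere. Then $C_{[k_0,k_1)}(y)$ differs from $S(y)$ only by constant matrices and by $w$ companion matrices on each side. So the number of monomials in the entries of $C_{[k_0,k_1)}(y)^{-1}$ is bounded independently of $k_0$ and $k_1$.

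Renumber the variables $y_j$ so that the support consists of the points $e(u,v)$ with $e\in E$. Here $u>0$, $v\ne0,u$, and $\{0,d\}\subseteq E\subseteq\{0,\dots,d\}$. The recurrence reads
\[
x_k=\sum_{e\in E\setminus\{0\}}\alpha_{e,k}\,\frac{y_{k+ev}}{y_k}\,x_{k+eu},\qquad\alpha_{e,k}\ne0.
\]
So the top left entry of $C_{[k_0,k_1)}^{-1}$ is a sum over paths from $k_0$ to $k_1$. A step of size $e$ leads from $k$ to $k+eu$, and a path contributes a nonzero multiple of the monomial $\prod y_{k+ev}/y_k$, the product being over its steps.

This monomial determines $\sum((k+ev)^p-k^p)$ for every $p$, while $\sum((k+eu)^p-k^p)=k_1^p-k_0^p$ is the same for all paths. Subtract $v/u$ times the second sum from the first. For $p=2$ and $p=3$ we find that the monomial determines
\[
v(v-u)\sum e^2\qquad\mbox{and}\qquad3v(v-u)\sum ke^2+v(v^2-u^2)\sum e^3 .
\]

Suppose that $E\ne\{0,d\}$. Choose $e_0\in E\setminus\{0,d\}$ with $e_0(d-e_0)$ minimal, and let $k_1-k_0=u(Md+e_0)$. As $\sum e$ is fixed, the monomial of a path determines $\sum e(d-e)$. This sum equals $e_0(d-e_0)$ exactly for the $M+1$ paths having one step of size $e_0$ and $M$ steps of size $d$. Moving the short step one place earlier increases $\sum ke^2$ by $ude_0(d-e_0)$. So these paths give $M+1$ distinct monomials, none of which can cancel. For large $M$ this is a contradiction.
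\end{proof}

\subsection{Polynomial solutions}

\begin{lemma}\label{lem:poly}
Suppose that $A$ is active, and let $W\subseteq V$ be a $\hG$-stable subspace with only constant weights. For $v\in W$, every entry of $x(y,v)$ is a polynomial in the $y_j$. Consequently $S(y)|_W$ is polynomial in the entries of $y$, including the final value $\tau$, and all weights of $W$ are nonnegative.
\end{lemma}

\begin{proof}
The entry $x_i(y,v)$ is a Laurent polynomial which depends only on the $y_j$ with $j\le i+w$. So we may take $y\in\cY_1$. Fix $j$, and work over the field of rational functions in the other variables.

Only one equation has a leading coefficient that vanishes at $y_j=0$. Let $x_{i_0}$ be the entry which it determines. The earlier entries have no pole along $y_j=0$, and $x_{i_0}$ has at most a simple pole, whose residue $\varrho(v)$ is linear in $v$. All later residues are multiples of $\varrho(v)$. In particular the residue of $S(y)$ has the form $v\mapsto\varrho(v)u$ for a fixed vector $u$.

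By Lemma \ref{lem:active}, the map induced by $S(y)$ on $V/W$ has an eigenvalue with a pole. Hence $u\notin W$. Since the residue of $S(y)$ preserves $W$, we get $\varrho(W)=0$. So $x(y,v)$ has no pole along $y_j=0$ for $v\in W$. The remaining statements follow by reading off $S(y)v$ on the far right.
\end{proof}

\begin{proposition}\label{prop:alt}
Suppose that $\Pi$ has an edge of type $(1,1,2)$ and lattice length $d$, and also an edge with $b_y>1$. Then, after translating the index $i$, there is $\xi\in\Omega^*$ such that the numbers $v_i=\xi^{\sigma^i}$ satisfy
\begin{equation}\label{eq:alt}
c(i,j,k)\,v_i=-c(j,i,k)\,v_j\quad\mbox{for all }i,j,k.
\end{equation}
Moreover, $i-j$ is a nonzero multiple of $d$ at every point of the support.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:types}, $A$ is active. Any further edge direction has $b_y=b_z=1$, and so has type $(2,1,1)$. Hence every constant weight is $1$ or $-2$, and $1$ has multiplicity $d$.

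\smallskip\noindent{\it Step 1: the weight $1$ fills a submodule.}
Take a maximal chain of subspaces of $V$ stable under $\hG$ and $\Sigma$. The weights of each factor form one orbit under translation. By Lemma \ref{lem:active}, exactly one factor $V_2/V_1$ has nonconstant weights. By Lemma \ref{lem:poly}, all weights of $V_1$ equal $1$.

To treat $V/V_2$, consider the transposed recurrence $\sum_{j,k}c(i,j,k)y_jz_k=0$, which belongs to the kernel with $x$ and $z$ interchanged. For solutions $x$ and $z$ of the two recurrences, the sum
\[
\sum_{k<p\le i}\ \sum_j c(i,j,k)\,x_iy_jz_k
\]
is independent of $p$. It defines a perfect pairing, because its matrix in the coordinates $x_p,\dots,x_{p+m-1}$ and $z_{p-m},\dots,z_{p-1}$ is triangular with diagonal entries $\ell_k^+(y)$. Comparing $p\ll0$ with $p\gg0$, we see that the operator of the transposed recurrence on $V^*$ is $\tau^{-1}S(y)^{-\top}$. Thus this recurrence is also active. The annihilator of $V_2$ is a stable subspace with the constant weights $-1-f$, where $f$ runs through the weights of $V/V_2$. Lemma \ref{lem:poly} gives $-1-f\ge0$, so $f=-2$. Therefore $\dim V_1=d$.

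\smallskip\noindent{\it Step 2: $S(y)$ acts on $V_1$ as the scalar $\tau$.}
The maps $\tau^{-1}S(y)|_{V_1}$ generate a connected unipotent group $U$. Suppose that $U\ne1$. Then there is a nontrivial homomorphism $\psi:U\to(\Omega,+)$ given by a polynomial in the matrix entries. Put $\varphi(y)=\psi(\tau^{-1}S(y)|_{V_1})$. This function is additive under the products \eqref{eq:prod}, and by Lemma \ref{lem:poly} it is polynomial on $\cY_1$.

Let $\eta\in\cY_1$ be variable on an interval $J$. Form $y\in\cY_1$ by multiplying $\eta$ by the sequence which equals $t$ on a much larger interval and $1$ elsewhere. Then
\[
\varphi(y)=\varphi(\eta)+(\mbox{a function of }t\mbox{ alone}).
\]
The left side is a polynomial in $t$ and the $y_j=t\eta_j$, $j\in J$. The term $\varphi(\eta)$ is a polynomial in the quotients $y_j/t$. So $\varphi(\eta)$ is constant, and hence zero. Thus $\varphi$ vanishes on $\cY_1$, and it induces a homomorphism from $\Omega^*$ to $(\Omega,+)$. Every such homomorphism is trivial, since the elements of $\Omega^*$ have order prime to $q$. So $\psi$ is trivial, a contradiction.

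\smallskip\noindent{\it Step 3: the solutions in $V_1$ are monomial.}
Let $v\in V_1$. By Step 2, $x(y,v)$ agrees with $v$ on the far left and with $\tau v$ on the far right. Solving the recurrence from each side shows that $x_i(y,v)$ depends only on $y_{i-w},\dots,y_{i+w}$, and that it is homogeneous of degree one in them. Being a polynomial, it is a linear form.

By Lang's theorem, the vectors of $V_1$ fixed by $\Sigma$ form a $d$-dimensional space over $\F_{q^e}$. Each has the form $v=(\xi^{\sigma^i})_i$. For such a $v\neq0$, the linear forms $x_i(y,v)$ are the successive translates under $\Sigma$ of $x_0(y,v)=\sum_j\lambda_jy_j$. Suppose that two of the $\lambda_j$ are nonzero, and choose $\eta\ne0$ with $\sum_j\lambda_j\eta^{\sigma^j}=0$. Take $y_j=\eta^{\sigma^j}$ on a long interval and $y_j=1$ elsewhere. Then $y$ is regular and $x(y,v)$ has $m$ consecutive zero entries. This forces $v=0$, a contradiction.

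Setting $y=\one$, we conclude that $x_i(y,v)=v_iy_{i+h}$ for some $h$. Since $x(y,v)$ is additive in $v$, the integer $h$ is the same for all nonzero fixed vectors. After translating $i$ we may assume $h=0$.

\smallskip\noindent{\it Step 4: conclusion.}
For each fixed vector $v\ne0$ and each $k$ we now have the polynomial identity $\sum_{i,j}c(i,j,k)v_iy_iy_j=0$. This gives $c(i,i,k)=0$ and \eqref{eq:alt}. In particular, the support is invariant under interchanging $i$ and $j$.

Let $\delta$ be the greatest common divisor of the numbers $i-j$ on the support. The edge of type $(1,1,2)$ is parallel to $(1,-1,0)$, and its endpoints are interchanged by the symmetry. So they have $|i-j|=d$, and $\delta$ divides $d$. If $\xi$ and $\xi'$ define two nonzero fixed vectors, then \eqref{eq:alt} shows that $\xi/\xi'$ is fixed by $\sigma^{i-j}$ at every point of the support. Hence $\xi/\xi'\in\F_{q^{e\delta}}$. Comparing dimensions over $\F_{q^e}$ gives $d\le\delta$. Thus $\delta=d$.
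\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:geom}]
Suppose first that $\Pi$ is a segment. By Proposition \ref{prop:segment}, $T_c$ has two terms. After translating the indices and rescaling $z$, it is the form of $xy-c_0x^{\sigma^i}y^{\sigma^j}$. The three spans are $|i|$, $|j|$ and $|i-j|$.

Now suppose that $\Pi$ has at least two edge directions. Each type has an entry greater than $1$. By Corollary \ref{cor:types}, different directions have such entries in different positions. So some direction has exactly one such entry, and after permuting the variables its type is $(1,1,2)$. A second direction has $b_z=1$. Interchanging $x$ and $y$ if necessary, we may assume that it has $b_y>1$. Thus Proposition \ref{prop:alt} applies, and $\Pi$ is symmetric under interchanging $i$ and $j$.

The mirror image of the second direction has type $(b_y,b_x,1)$. It is a different direction, because $b_x$ and $b_y$ are coprime. Corollary \ref{cor:types} now forces $b_x=1$. Hence the edge directions are exactly those of types $(1,1,2)$, $(1,2,1)$ and $(2,1,1)$.

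Apply Proposition \ref{prop:alt} again with the roles of $x$ and $z$ interchanged. After translating the index $k$, which does not affect \eqref{eq:alt}, we obtain $v'_k=(\xi')^{\sigma^k}\neq0$ with
\begin{equation}\label{eq:alt2}
c(i,j,k)\,v'_k=-c(i,k,j)\,v'_j.
\end{equation}
The support is now invariant under all permutations of $(i,j,k)$. So all edges have the same lattice length $d$, and at each point of the support the numbers $i,j,k$ are distinct and congruent modulo $d$. By Proposition \ref{prop:polygon}, each span equals $d+2d+d=4d$, and so $d\le w/4$. By symmetry, any two of $i,j,k$ differ by at most $2d$. Therefore the support consists of the six permutations of $(0,d,2d)$.

By \eqref{eq:alt} and \eqref{eq:alt2}, the function $c(i,j,k)v_iv'_k$ is alternating. Put $\theta=\sigma^d$, $\lambda=v_0/v_d$ and $\nu=v'_0/v'_d$. The same two relations express $\lambda$ and $\nu$ as ratios of values of $c$, up to sign, so they lie in $\LL^*$. Also $v_0/v_{2d}=\lambda\lambda^\theta$ and $v'_0/v'_{2d}=\nu\nu^\theta$. Thus $T_c$ is the form \eqref{eq:det} with $\mu=1$ and $\rho=c(0,d,2d)/(\nu\nu^\theta)$.
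\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The algebras listed are presemifields, by \cite{albert} and Proposition \ref{prop:det}. Conversely, let \eqref{eq:mult} define a presemifield. By Lemma \ref{lem:factors}, the number of absolutely irreducible factors of each determinant form is a divisor of $n$ greater than $1$. It is therefore at least $(2r+3)^3$, and Theorem \ref{th:geom} applies with $w=2r$.

The integers $i$, $j$, $i-j$ and $d$ which it provides are nonzero, and smaller in absolute value than every prime divisor of $n$. So the corresponding powers of $\sigma$ are generators. The norm conditions follow from Hilbert's Theorem 90 in case (ii), and from Proposition \ref{prop:det} in case (iii).
\end{proof}

There are $q^{n(r+1)^2}$ multiplications of degree at most $r$. By contrast, the number of presemifields among them, up to isotopy, is bounded independently of $n$.

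\begin{corollary}
Under the hypotheses of Theorem \ref{th:main}, the presemifields of degree at most $r$ fall into at most $1+(4r+1)^2q+rq^2$ isotopy classes. The same bound holds for the equivalence classes of the corresponding MRD codes in $M_n(\F_q)$.
\end{corollary}

\begin{proof}
Rescaling $x$ shows that a twisted field is determined up to isotopy by $i$, $j$ and $\N(c)$. For a determinant algebra we may take $\mu=1$. Rescaling $x$ and $z$ then replaces $\lambda$ and $\nu$ by arbitrary elements of the same norms. Multiplying all three variables by $g$ multiplies $\rho$ by $gg^\theta g^{\theta^2}$. Since $3\nmid n$, these elements form the subgroup of index $\gcd(3,q-1)$ in $\LL^*$, and together with $\K^*$ they generate $\LL^*$. So the isotopy class depends only on $d$, $\N(\lambda)$ and $\N(\nu)$.
\end{proof}

\begin{remark}
Some hypothesis on $q$ is needed in Theorem \ref{th:main}. For odd $n\ge5$, the Coulter--Matthews planar function $x^{10}+x^6-x^2$ on $\F_{3^n}$ gives a presemifield of degree $2$ which is not isotopic to a field or a twisted field \cite{CH}. Case (iii) does not occur over $\F_3$, since it requires three distinct nonzero norms.
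\end{remark}

\begin{remark}
The degree bound is what allows the companion matrices to fill out the group $G$ within one period. Our method says nothing about multiplications whose degree is comparable with $n$. We leave open whether the list in Theorem \ref{th:main} is complete for all presemifields of prime dimension over large fields.
\end{remark}

\end{document}
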